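# NEIGHBORLINESS OF RANDOM POLYTOPES AND THE SAMPLE SIZE FOR UNIFORM SPARSE RECOVERY

Claude

*Autonomous unpublished manuscript*

We determine how neighborly the convex hull of $p$ random points in $\mathbb R^n$ is, and how many random measurements basis pursuit needs to recover every $k$-sparse vector in $\mathbb R^p$, when $p$ is of larger order than $n$. For Gaussian matrices, and for matrices with bounded i.i.d. entries such as random signs, both properties have a sharp threshold at $n=2ek\log(p/n)$. The non-Gaussian case requires a mild growth condition on $p$. Sufficiency for Gaussian matrices is due to Donoho and Tanner. We prove necessity, and we prove both directions without Gaussianity. For Gaussian matrices, finite-sample bounds locate the threshold at $n/k=2e\log(p/n)+(3-e)\log\log(p/n)+O(1)$. If $n/p$ instead converges to a limit in $(0,1)$, we show that the strong threshold of Donoho and Tanner is never the true one. The proofs treat faces as candidate regression models and build on Leeb's method for controlling exponentially many such models.

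## 1. Introduction.

1.1. *Question and summary.* Let $X$ be a random $n\times p$ matrix with columns $X_1,\dots,X_p$. We study two numbers. The *neighborliness* $k^+$ is the largest $k$ such that any $k$ columns are the vertices of a simplicial face of $\operatorname{conv}\{X_1,\dots,X_p\}$ that contains no other column. The *uniform recovery level* $k^\pm$ is the largest $k$ such that every $\beta$ with at most $k$ nonzero entries is the unique minimizer of $\|b\|_1$ subject to $Xb=X\beta$. We write $k^\star$ for either number and set $L=\log(p/n)$.

For Gaussian $X$, the results of Donoho and Tanner [9] give

$$(1)\qquad (1-o_P(1))\frac{n}{2eL}\le k^\pm\le k^+\le(1+o_P(1))\frac{n}{2L}$$

when $L\to\infty$ and $L=o(n)$. The right-hand side is the *weak threshold*, where a fixed set of columns ceases to span a face. The left-hand side is the *strong threshold*, below which the expected number of lost faces tends to zero. Does neighborliness actually break down at the strong threshold? And does the answer depend on Gaussianity? We prove the following.

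(i) For Gaussian $X$, the lower bound in (1) is attained. Theorem 4.1 also identifies the second term of the threshold.

(ii) The same threshold, with the same constant $2e$, holds for bounded i.i.d. entries with mean zero, provided that $L\log n=o(n)$ (Theorem 5.1).

(iii) If $X$ is Gaussian and $n/p\to\delta\in(0,1)$, then $k^\star$ exceeds the strong threshold by a positive multiple of $n$, for every $\delta$ (Theorem 6.1).

Our starting point is an idea of Leeb [17]. With Gaussian data, every candidate model is itself an exact Gaussian regression, so its residual sum of squares is a multiple of a chi-square variable. Chernoff's method and Bonferroni's inequality then control exponentially many models at once. We attach a regression to each potential face and show that the face is lost, in essence, when the residual sum of squares is too small. We then show that Bonferroni's inequality is essentially attained for these events.

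1.2. *The results in context.* Expected face numbers of projected simplices and cross-polytopes were computed in [1, 5], and their asymptotics were studied in [7, 8, 9, 21]. The constant $2e$ is due to Donoho and Tanner [9], who also asserted that it is sharp, and it is often quoted as such. To our knowledge, however, the available proofs above the threshold concern only the *expected* number of lost faces. A large expectation does not imply that any face is lost, and Theorem 6.1 shows that this inference fails at every fixed $\delta$. We know of no earlier proof of an upper bound with a better constant than the one in (1).

For $\delta$ close to one, it is known that the strong threshold can be improved. See Dwork, McSherry and Talwar [11], and the numerically evaluated bounds of Stojnic [19]. Theorem 6.1 covers all $\delta$.

For sub-Gaussian entries, the restricted isometry property gives the order of $k^\pm$ but not the constant [13]. Donoho and Tanner [10] conjectured that the phase transitions are universal. For the weak transition in proportional dimensions, this was proved in [3] and [18]. The methods of [18] also transfer sufficient conditions that are based on Gaussian widths, but for uniform recovery such conditions give the constant $8$ instead of $2e$ (see Section 9.4 of [13]).

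On a technical level, we borrow several devices. The link between faces and absorption probabilities appears in [15], and our volume calculation is of Efron's type [12]. Second moments over sums with one column per block occur in sparse regression coding [20]. Combining a second moment with concentration goes back to Frieze [14]. The covering step in Appendix D is in the spirit of [6], and the counting step in Appendix E is related to [16].

1.3. *Plan of the paper.* Section 2 translates faces into regressions, and Section 3 studies the best fit among many models. The thresholds are given in Sections 4, 5 and 6. Section 7 contains remarks, and all proofs are in the appendices.

## 2. Setting and quantities of interest.

Throughout, $n\ge2$ and $p\ge n+2$. Except in Section 5 and Appendix D, the entries of $X$ are i.i.d. $N(0,1)$. We write $\|\cdot\|$ for the Euclidean norm, $B$ for its unit ball, and $\phi$ and $\bar\Phi$ for the standard normal density and upper tail. Set

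$$A=2L-\log L,\qquad D=eA+3\log L=2eL+(3-e)\log L.$$

The symbol $L_0$ denotes a sufficiently large absolute constant. Let $I(\lambda)=\lambda-1-\log\lambda$. For $0<\lambda\le1$,

$$(2)\qquad \frac{e^{-\nu I(\lambda)/2}}{3\sqrt\nu}\le P(\chi^2_\nu\le\lambda\nu)\le e^{-\nu I(\lambda)/2}.$$

The upper bound is Chernoff's. For the lower bound, multiply the volume of the ball by the smallest value of the Gaussian density on it, and use Stirling's formula.

A *model* of size $k$ is a set $m\subseteq\{1,\dots,p\}$ with $|m|=k$. In the case $\star=\pm$, it also carries signs $s\in\{-1,1\}^m$. Its cone is

$$C^+(m)=\Big\{v:\sum_jv_j=0,\ v_j\le0\text{ for }j\notin m\Big\}$$

or

$$C^\pm(m,s)=\Big\{v:\sum_{j\in m}s_jv_j\ge\|v_{m^c}\|_1\Big\}.$$

A model is *lost* if its cone contains a nonzero vector of $\ker X$. By the description of faces through affine dependences, and by the null space property (Theorem 4.5 of [13]),

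$$(3)\qquad k^\star<k\quad\text{if and only if some model of size }k\text{ is lost}.$$

Enlarging a model enlarges its cone. Because $C^+(m)\subseteq C^\pm(m,\mathbf 1)$, we have $k^\pm\le k^+$. Radon's theorem gives $k^+\le n/2$. These facts hold for every matrix $X$.

Write $S(m)=k^{-1/2}\sum_{j\in m}X_j$. Let $\operatorname{RSS}(m,s)$ be the residual sum of squares from regressing $k^{-1/2}\sum_{j\in m}s_jX_j$ on the differences $s_iX_i-s_jX_j$, $i,j\in m$. It equals $k$ times the squared distance from the origin to the affine hull of the $s_jX_j$.

PROPOSITION 2.1. *Fix a model $(m,s)$ of size $k\le n$.*

(i) *We have $\operatorname{RSS}(m,s)\sim\chi^2_{n-k+1}$, independently of the regressors.*

(ii) *If $L\ge L_0$, $k\le n/2$ and $a>0$, then*

$$P\Big(\exists\, v\in\ker X\setminus\{0\}:\sum_{j\in m}s_jv_j\ge a\|v_{m^c}\|_1\Big)\le4n\,P\Big(\operatorname{RSS}(m,s)\le\frac{k(A+4)}{a^2}\Big).$$

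The next result goes in the opposite direction.

PROPOSITION 2.2. *Let $L\ge L_0$. Fix $z\in\mathbb R^n$ with $\|z\|^2\le A-12$, and fix at least $p/2$ columns. The convex hull of these columns contains $z$, except with probability at most $4e^{-2n}$.*

Informally, a model is lost when its residual sum of squares falls below $2kL=\tau n$. There are about $e^{\tau n/2}$ models, so (2) suggests a threshold where $I(\tau)=\tau$, that is, at $\tau=1/e$. The models overlap, however, so it must be shown that the value predicted by Bonferroni's inequality is reached.

## 3. The best fit among many models.

Arrange $kb$ columns in $k$ blocks of size $b$. Let $\mathcal M$ consist of the $b^k$ models that take one column from each block. By (2) and Bonferroni's inequality, $\min_{m\in\mathcal M}\|S(m)\|^2$ is unlikely to fall below $\lambda n$ if $nI(\lambda)/2$ is substantially larger than $k\log b$. The converse holds up to a constant factor in $b$.

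THEOREM 3.1. *Let $b\ge256$ and $0<\lambda\le1$, and assume that $nI(\lambda)/2\le k\log(b/256)$. With probability at least $1-1/n$,*

$$\min_{m\in\mathcal M}\|S(m)\|\le\sqrt{\lambda n}+\sqrt{2k}\,b^{-1/4}+3\sqrt{\log(18n)}.$$

## 4. The threshold for Gaussian matrices.

THEOREM 4.1. *Let $L\ge L_0$ and $k\ge1$. Then*

$$(4)\qquad P(k^\pm<k)\le4n\exp\Big[-\frac{n-k(D+24)}4\Big].$$

*If $k(D-40)\ge(\sqrt n+6\sqrt{\log(18n)})^2$, then*

$$(5)\qquad P(k^+\ge k)\le2/n.$$

Since $k^\pm\le k^+$, both inequalities apply to both numbers. No upper bound on $p$ is required.

COROLLARY 4.2. *Let $n\to\infty$, with $p$ depending on $n$.*

(i) *If $L\to\infty$ and $L=o(n)$, then $2eLk^\star/n\to1$ in probability.*

(ii) *If $L\ge L_0$ and $L^2\log n=o(n)$, then with probability tending to one,*

$$-41\le\frac n{k^\star}-2e\log\frac pn-(3-e)\log\log\frac pn\le25.$$

(iii) *If $k$ is fixed and $(\log p)/n\to c>0$, then $P(k^\star\ge k)$ tends to one for $c<1/(2ek)$ and to zero for $c>1/(2ek)$.*

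The same argument determines the null space constant

$$\theta_k=\max\{\|v_m\|_1/\|v_{m^c}\|_1:\ v\in\ker X\setminus\{0\},\ |m|=k\}.$$

This constant governs the stability of basis pursuit for approximately sparse vectors. First-moment upper bounds for it are given in [23].

PROPOSITION 4.3. *Suppose that $n\to\infty$, $L\to\infty$ and $2kL/n\to\tau\in(0,\infty)$. Let $\lambda_\tau\in(0,1)$ solve $I(\lambda_\tau)=\tau$. Then $\theta_k\to\sqrt{\tau/\lambda_\tau}$ in probability.*

## 5. The threshold for bounded entries.

Without rotational invariance, the formulas for expected face numbers are not available. The regression argument survives, because a sum of many columns has approximately Gaussian coordinates.

THEOREM 5.1. *Let the entries of $X$ be i.i.d. copies of a fixed bounded random variable $\xi$ with mean zero and variance one. If $n\to\infty$, $L\to\infty$ and $L\log n=o(n)$, then*

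$$\frac{2eL\,k^\pm}{n}\to1\qquad\text{and}\qquad\frac{2eL\,k^+}{n}\to1$$

*in probability.*

In particular, $(2e+o(1))k\log(p/n)$ measurements with random signs are necessary and sufficient for basis pursuit to recover all $k$-sparse vectors in this regime.

## 6. Proportional dimensions.

We return to Gaussian $X$. Let $\Delta_k^\star$ be the expected number of lost models of size $k$. When $n/p\to\delta\in(0,1)$, the strong threshold of [7, 8, 9] is an explicit number $\rho_S^\star(\delta)>0$. We use only the property proved there, namely that

$$(6)\qquad \Delta^\star_{\lfloor\rho n\rfloor}\to0\qquad\text{for }0<\rho<\rho_S^\star(\delta).$$

THEOREM 6.1. *Let $k,i\ge1$ satisfy $k+2i\le n$, and set $K=4(p/k)\exp(2p^2/k^2)$. Then*

$$(7)\qquad P(k^\star<k+i)\le\Delta_k^\star\Big(\frac{K^2i}{p-n}\Big)^i.$$

*Consequently, for each $\delta\in(0,1)$ there is a $c>0$ such that*

$$P\big(k^\star\ge(\rho_S^\star(\delta)+c)n\big)\to1\qquad\text{as }n\to\infty\text{ and }n/p\to\delta.$$

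The proof applies equally to the largest number that satisfies (6). Hence no sharper evaluation of the expected face numbers can locate the true threshold.

## 7. Remarks and limitations.

REMARK 7.1 (*Unknown parameters*). The kernel of $X$ is unchanged if $X$ is multiplied from the left by an invertible matrix. Our Gaussian results therefore hold uniformly over i.i.d. $N(0,\Sigma)$ columns with $\Sigma$ nonsingular. For $k^+$, the mean can be arbitrary as well.

REMARK 7.2 (*What is not determined*). For fixed $\delta$, we do not find the limit of $k^\star/n$. We show that this ratio stays strictly above $\rho_S^\star(\delta)$, and for small $\delta$ we confine its reciprocal to an interval of bounded length. The numerical constants in Theorem 4.1 have not been optimized. Theorem 5.1 gives only the leading term.

## APPENDIX A: PROOFS FOR SECTION 2

PROOF OF PROPOSITION 2.1(i). By symmetry, take $s=\mathbf 1$. Multiply the matrix $(X_j)_{j\in m}$ from the right by an orthogonal matrix with first column $k^{-1/2}\mathbf 1$. This produces independent standard Gaussian vectors $S(m),W_2,\dots,W_k$, and the $W_i$ span the same space as the regressors. Let $\Pi$ project onto the orthogonal complement of that space. Given the $W_i$, we have $\operatorname{RSS}(m,s)=\|\Pi S(m)\|^2\sim\chi^2_{n-k+1}$. $\square$

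LEMMA A.1. *Let $Y_1,\dots,Y_N$ be i.i.d. $N(0,I_\nu)$ with $N>\nu$, and let $\mathcal K=\operatorname{conv}\{\pm Y_j\}$. If $h>0$ satisfies $2(N-\nu)\bar\Phi(h)\le\nu$, then*

$$E\operatorname{vol}(\mathcal K)\le e\nu\operatorname{vol}(RB),\qquad\text{where }R=\frac N{N-\nu}\,he^{1/h^2}.$$

PROOF. Let $T$ be the distance from the origin to the affine hull of $Y_1,\dots,Y_\nu$, and let $V=|\det(Y_1,\dots,Y_\nu)|$. Decomposing $\mathcal K$ into cones over its facets gives

$$E\operatorname{vol}(\mathcal K)=\frac{2^\nu}{\nu!}\binom N\nu E\big[V(1-2\bar\Phi(T))^{N-\nu}\big].$$

By the preceding proof with $k=n=\nu$, we have $\nu T^2\sim\chi_1^2$, and $V$ is the product of $T$ and an independent variable. After weighting by $V/EV$, the density of $T$ is therefore $\nu te^{-\nu t^2/2}$. Also,

$$EV=2^{\nu/2}\Gamma((\nu+1)/2)/\sqrt\pi=(2\pi)^{-\nu/2}\nu!\operatorname{vol}(B).$$

Set $y(t)=2(N-\nu)\bar\Phi(t)/\nu$. Using $\binom N\nu\le(eN/\nu)^\nu$, we obtain

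$$\frac{E\operatorname{vol}(\mathcal K)}{\operatorname{vol}(B)}\le\nu\int_0^\infty t\,\psi(t)^\nu\,dt,\qquad\psi(t)=\frac{2eN}\nu\phi(t)e^{-y(t)}.$$

For $g\sim N(0,1)$, we have $E(g-h)_+=\int_h^\infty\bar\Phi\le\bar\Phi(h)/h$. Hence

$$\phi(t)=E[g1\{g>t\}]\le h\bar\Phi(t)+\bar\Phi(h)/h.$$

Since $y(h)\le1$ and $eu\le e^u$, this yields

$$\psi(t)\le\frac{N}{N-\nu}\,he\,(y(t)+h^{-2})e^{-y(t)}\le R.$$

Moreover,

$$\int_0^\infty t\psi(t)\,dt=\frac{eN}{N-\nu}\int_0^\infty t\,d(e^{-y(t)})\le\frac{eN}{N-\nu}\Big(h+\int_h^\infty y(t)\,dt\Big)\le eR.$$

The last two displays give the claim. $\square$

PROOF OF PROPOSITION 2.1(ii). Take $s=\mathbf 1$, and set $\nu=n-k+1$ and $N=p-k$. The columns in $m$ are almost surely linearly independent, so a vector $v$ as in the statement can be scaled to have $\sum_{j\in m}v_j=1$. For each $j\in m$, we have $\Pi X_j=g/\sqrt k$, where $g=\Pi S(m)$. Thus $\Pi Xv=0$ implies

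$$g\in(\sqrt k/a)\,\mathcal K,\qquad\mathcal K=\operatorname{conv}\{\pm\Pi X_j:j\notin m\}.$$

Given $\Pi$, the vector $g$ and these $\Pi X_j$ are independent standard Gaussians in dimension $\nu$.

Apply Lemma A.1 with $h^2=A+1$. This is allowed because $h^2\ge L$, so that $2p\bar\Phi(h)\le2p\phi(h)/h\le n/2\le\nu$. For $L\ge L_0$,

$$R^2\le(1+2e^{-L})^2(A+1)e^{2/(A+1)}\le A+4.$$

With $r=\sqrt kR/a$, we get

$$P\big(g\in(\sqrt k/a)\mathcal K\big)\le P(\|g\|\le r)+(2\pi)^{-\nu/2}e^{-r^2/2}\,e\nu\operatorname{vol}(rB).$$

The right-hand side is at most $(1+e\nu)P(\|g\|\le r)$, and $1+e\nu\le4n$. $\square$

PROOF OF PROPOSITION 2.2. Rotate $z$ onto the first axis, and let $r=\sqrt{A-12}$. We have $\bar\Phi(r)\ge\phi(r)/(2r)\ge e^{6-L}/(4\sqrt\pi)$. The number of the given columns with first coordinate at least $r$ is thus binomial with mean at least $20n$. It is at least $10n$, except with probability $e^{-5n/2}$.

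Choose $10n$ such columns. Their other coordinates are independent standard Gaussians in $\mathbb R^{n-1}$. By Wendel's formula [22], the convex hull of these projections misses the origin with probability

$$P(\operatorname{Bin}(10n-1,1/2)\le n-2)\le e^{-3n}.$$

Otherwise, the convex hull of the columns contains a point of the first axis with coordinate at least $r$. The same argument applies to $-r$, and convexity completes the proof. $\square$

## APPENDIX B: PROOFS FOR SECTION 3

LEMMA B.1. *Let $g,g'$ be jointly Gaussian $N(0,I_n)$ vectors with cross-covariance $qI_n$, $0\le q\le1$. For $0<\lambda\le1$,*

$$P(\|g\|^2+\|g'\|^2\le2\lambda n)\le\exp\Big[-\frac{nI(\lambda)}2(2-\omega(q))\Big],\qquad\omega(q)=\frac{4q^2}{(1+q)^2}.$$

PROOF. The sum is distributed as $(1+q)\chi_n^2+(1-q)\tilde\chi_n^2$, with independent terms. For $t\ge0$, the probability is therefore at most

$$e^{t\lambda n}\big[(1+t(1+q))(1+t(1-q))\big]^{-n/2}.$$

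Set $y=1/\lambda-1$, $t=y/(1+q)$ and $w=(1-q)/(1+q)$. The bound becomes $\exp[-n(f(1)+f(w))/2]$, where $f(w)=\log(1+wy)-wy\lambda$. Here $f(0)=0$, $f(1)=I(\lambda)$, and

$$\frac{f'(w)}{1-w}=\frac{y^2}{(1+y)(1+wy)}$$

is nonincreasing. So $f$ is concave as a function of $1-(1-w)^2=1-\omega(q)$. It follows that $f(w)\ge(1-\omega(q))I(\lambda)$. $\square$

PROOF OF THEOREM 3.1. Let $Z$ count the $m\in\mathcal M$ with $\|S(m)\|^2\le\lambda n$. Two models drawn independently and uniformly from $\mathcal M$ share $J\sim\operatorname{Bin}(k,1/b)$ columns. Their normalized sums have correlation $J/k$. By (2), Lemma B.1 and the hypothesis,

$$\frac{EZ^2}{(EZ)^2}\le9n\,E\big[(b/256)^{k\omega(J/k)}\big].$$

We have $\omega(q)\le q$ for all $q$, and $\omega(q)\le q/2$ for $q\le1/8$. The last expectation is thus at most

$$E\,b^{J/2}+\sum_{j>k/8}\binom kj256^{-j}\le e^{k/\sqrt b}+1.$$

The Cauchy–Schwarz inequality gives $P(Z>0)\ge e^{-u}$, where $u=k/\sqrt b+\log(18n)$.

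The function $F=\min_{m\in\mathcal M}\|S(m)\|$ is 1-Lipschitz in the entries of $X$. Each one-sided deviation of size $t$ from $EF$ therefore has probability at most $e^{-t^2/2}$. The lower tail gives $EF\le\sqrt{\lambda n}+\sqrt{2u}$. The upper tail gives $F\le EF+\sqrt{2\log n}$ with probability at least $1-1/n$. Together, these bounds imply the claim. $\square$

## APPENDIX C: PROOFS FOR SECTION 4

PROOF OF THEOREM 4.1. There are at most $(2ep/k)^k$ signed models of size $k$. For $k\le n/2$ and $\nu=n-k+1$, Proposition 2.1 and Bonferroni's inequality give

$$(8)\qquad P(\theta_k\ge a)\le4n(2ep/k)^k\,P\big(\chi_\nu^2\le k(A+4)/a^2\big).$$

For (4), we may assume that $n\ge k(D+24)$. Set $x=\nu/k$, $c=e(A+4)$ and $u=x-c-3\log L$. Then $u\ge n/k-D-12\ge0$ and $n/k\le2x$. By (2), (3) and (8) with $a=1$, we have $P(k^\pm<k)\le4ne^{-kG/2}$, where

$$\begin{aligned}G&=xI\big((A+4)/x\big)-2L-2\log(4ex)\\&=x\log(x/c)+4-\log L-2\log(4ex).\end{aligned}$$

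Now use $x\log(x/c)\ge x-c$, $\log x\le\log c+(x-c)/c$ and $4L\le c\le6L$. For $L\ge L_0$, we obtain

$$G\ge(x-c)(1-2/c)-3\log L-5\ge u/2-6\ge(n/k-D-24)/2.$$

This proves (4).

For (5), we may assume that $k\le n$. Form $\mathcal M$ from the first half of the columns, with $b=\lfloor p/(2k)\rfloor\ge p/(4k)$. Set $x_0=D-40$ and $\lambda=(A-13)/x_0$, so that $1/4\le\lambda\le1$.

We first check the hypothesis of Theorem 3.1. Let $c=e(A-13)$ and $u=x_0-c=3\log L+13e-40$. For $L\ge L_0$,

$$\begin{aligned}x_0I(\lambda)&=A-13+x_0\log(x_0/c)\le A-13+u+u^2/c\\&\le2L+2\log L-14\le2(L+\log x_0-7).\end{aligned}$$

The function $(L+\log x-7)/x$ decreases for $x\ge1$, and $1\le n/k\le x_0$. Hence

$$nI(\lambda)/2\le k(L+\log(n/k)-7)\le k\log(b/256).$$

Next, the assumption on $k$ and the inequality $\lambda\ge1/4$ give

$$\sqrt{\lambda n}+3\sqrt{\log(18n)}\le\sqrt{\lambda kx_0}=\sqrt{k(A-13)}.$$

By Theorem 3.1, with probability at least $1-1/n$, some $m\in\mathcal M$ has a centroid $z=S(m)/\sqrt k$ with

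$$\|z\|\le\sqrt{A-13}+2e^{-L/4}\le\sqrt{A-12}.$$

Condition on the first half of the columns. By Proposition 2.2, $z$ is a convex combination of the remaining columns, except with probability $4e^{-2n}\le1/n$. This gives an affine dependence whose positive entries lie in $m$, so $m$ is lost. $\square$

PROOF OF COROLLARY 4.2. For (i), apply (4) with $k=\lceil(1-\varepsilon)n/D\rceil$ and (5) with $k=\lfloor(1+\varepsilon)n/D\rfloor$. For (ii), use $k=\lceil n/(D+25)\rceil$ and $k=\lfloor n/(D-41)\rfloor$, noting that $n/D$ dominates both $D$ and $\sqrt{n\log n}$. For (iii), note that $D/n\to2ec$. $\square$

PROOF OF PROPOSITION 4.3. Here $k=o(n)$ and $k\log(2ep/k)=(\tau/2+o(1))n$. If $a^2>\tau/\lambda_\tau$, the right-hand side of (8) tends to zero by (2).

If $a^2<\tau/\lambda_\tau$, choose $\lambda\in(\lambda_\tau,1)$ with $a^2\lambda<\tau$. With probability tending to one, Theorem 3.1 provides a model $m$ in the first half of the columns whose centroid satisfies

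$$\|az\|^2\le a^2(\lambda+o(1))n/k\le A-12.$$

Proposition 2.2, applied to $az$, then gives $v\in\ker X$ with $\|v_m\|_1=a$ and $\|v_{m^c}\|_1=1$. $\square$

## APPENDIX D: PROOFS FOR SECTION 5

Since $k^\pm\le k^+$, Theorem 5.1 follows from the next two lemmas. In both, its assumptions are in force, $\tau>0$ is fixed and $k=\lceil\tau n/(2L)\rceil$. Thus

$$k=o(n),\qquad k/\log n\to\infty,\qquad\log\binom pk=(\tau/2+o(1))n.$$

LEMMA D.1. *If $\tau<1/e$, then $P(k^\pm<k)\to0$.*

PROOF. Fix a small $\varepsilon>0$. There is a constant $M=M(\xi,\tau)$ such that the following hold with probability tending to one:

(a) $\|X_j\|^2\le(1+\varepsilon)n$ for all $j$;

(b) $\|Xv\|\le M\sqrt n\|v\|$ for all $k$-sparse $v$;

(c) $\|v\|\le M\|v\|_1/\sqrt k$ for all $v\in\ker X$.

Statement (a) follows from Hoeffding's inequality, because $\log p=o(n)$. For a small constant $c>0$, the matrix $X/\sqrt n$ has restricted isometry constant at most $1/2$ at order $2\lfloor ck\rfloor$, with probability tending to one (Theorem 9.2 of [13]). This gives (b) by splitting $v$. It gives (c) through the $\ell_2$ null space property (Theorem 6.13 of [13]).

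*Discretization.* Assume (a)–(c), and suppose that a model on $m$ is lost. Choose $v\in\ker X$ with $\|v_m\|_1=\sqrt k\ge\|v_{m^c}\|_1$. By (c), $v_m$ belongs to

$$\{u\in\mathbb R^m:\|u\|_1=\sqrt k,\ \|u\|\le2M\}.$$

Approximate $v_m$ by a point $u$ of a fixed $(\varepsilon/M)$-net of this set. The net has $e^{O(k)}$ points.

Let $\ell=\lceil\varepsilon k\rceil$. Round the entries of $v_{m^c}$ toward zero to multiples of $\sqrt k/\ell$, and call the result $w$. For large $n$, there are at most $\binom{2p+\ell}\ell\le e^{\varepsilon n}$ possibilities for $w$. The rounding error lies in

$$Q=\{r\in\mathbb R^{m^c}:\|r\|_1\le\sqrt k,\ \|r\|_\infty\le\sqrt k/\ell\}.$$

By (b),

$$(9)\qquad Xu+Xw\in XQ+\varepsilon\sqrt n\,B.$$

*The probability of* (9). Fix $(m,u,w)$. Let $u'$ retain the entries of $u$ of magnitude at most $k^{-1/4}$. Then $\|u-u'\|_1\le4M^2k^{1/4}$, so $\|u'\|\ge1-o(1)$. Condition on all columns outside the support of $u'$, and assume that they satisfy (a).

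The coordinates of $S=Xu'/\|u'\|$ are i.i.d. By the Berry–Esseen theorem and quantile coupling, they can be paired with i.i.d. standard normals $g_i$ so that $P(|S_i-g_i|>\varepsilon)=o(1)$, uniformly in $u$. Except with probability $2^n(o(1))^{\varepsilon n}\le e^{-n}$, there are then $\nu=\lceil(1-\varepsilon)n\rceil$ rows on which $|S_i-g_i|\le\varepsilon$.

Fix one of the at most $(e/\varepsilon)^{\varepsilon n}$ sets of $\nu$ rows, and let $\Pi$ denote restriction to it. If the coupling is close on these rows, (9) places $\Pi g$ in a fixed translate of

$$\mathcal K=\Pi XQ/\|u'\|+3\varepsilon\sqrt n\,B.$$

Among at most $p$ centered Gaussian variables with variances at most $\sigma^2$, the average of the $\ell$ largest absolute values has mean at most $\sigma\sqrt{2\log(2p/\ell)}$. This follows from Jensen's inequality for the exponential function and needs no independence. Hence, for $g'\sim N(0,I_\nu)$,

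$$E\sup_{x\in\mathcal K}\langle g',x\rangle\le\big(\sqrt{(1+\varepsilon)\tau}+3\varepsilon+o(1)\big)n.$$

Urysohn's inequality bounds $\operatorname{vol}(\mathcal K)$ by the volume of a ball whose radius is this expectation divided by $E\|g'\|$. For large $n$, that radius is at most $\sqrt{\lambda_\varepsilon\nu}$, where

$$\lambda_\varepsilon=\big(\sqrt{(1+\varepsilon)\tau}+4\varepsilon\big)^2/(1-\varepsilon)^2.$$

Among sets of a given volume, the centered ball has the largest Gaussian measure. By (2), each translate of $\mathcal K$ therefore has Gaussian measure at most $e^{-\nu I(\lambda_\varepsilon)/2}$.

*Conclusion.* Bonferroni's inequality gives

$$P(k^\pm<k)\le o(1)+e^{(\tau/2+\varepsilon+o(1))n}\Big[e^{-n}+(e/\varepsilon)^{\varepsilon n}e^{-\nu I(\lambda_\varepsilon)/2}\Big].$$

As $\varepsilon\to0$, we have $\lambda_\varepsilon\to\tau$. Also, $I(\tau)-\tau=-1-\log\tau>0$. The bound thus tends to zero if $\varepsilon$ is small enough. $\square$

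LEMMA D.2. *If $\tau>1/e$ and $\varepsilon>0$, then $P(k^+<k+\lceil\varepsilon k\rceil)\to1$.*

PROOF. We may decrease $\varepsilon$. Choose $\lambda'>1/e$, $\varepsilon$ and $\gamma>0$ so that

$$(\sqrt{\lambda'}+2\sqrt\varepsilon)^2\le(1-4\gamma)\tau.$$

Divide the columns into three parts, each of size at least $p/4$. Form $\mathcal M$ from the first part, with $b=\lfloor p/(4k)\rfloor$. For constants $\eta>0$ and $K\ge1$ to be chosen later, let

$$f(x)=\begin{cases}x^2,&|x|\le\eta\sqrt k,\\Kx^2,&|x|>\eta\sqrt k,\end{cases}\qquad H(m)=\sum_{i=1}^nf(S_i(m)).$$

*Step* 1: *with probability tending to one, $\min_{m\in\mathcal M}H(m)\le\lambda'n$.* Put $\lambda=1/e$. The variable $f(S_1(m))$ converges in law to $\chi_1^2$. After tilting by $e^{-tf/2}$ with fixed $t>0$, its normalizing constant, mean and variance converge to their Gaussian counterparts. Apply Chebyshev's inequality under the tilted law, and let the limiting tilted mean increase to $\lambda$. This gives Cramér's lower bound

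$$P(H(m)\le\lambda n)\ge e^{-nI(\lambda)/2-o(n)}.$$

By Lindeberg's replacement argument, $E\exp[-t(S_1(m)^2+S_1(m')^2)/2]$ differs from its Gaussian value by $o(1)$, uniformly over $m,m'$ and bounded $t\ge0$. Since $f(x)\ge x^2$, the bound of Lemma B.1 applies to $P(H(m)\le\lambda n,H(m')\le\lambda n)$, up to a factor $e^{o(n)}$. Because $I(\lambda)=1/e<\tau$, we have $nI(\lambda)/2\le k\log b$ for large $n$. Using $\omega(q)\le q$, the second-moment ratio is at most $e^{o(n)}Eb^J\le e^{o(n)}2^k$. Therefore

$$(10)\qquad P\Big(\min_{m\in\mathcal M}H(m)\le\lambda n\Big)\ge e^{-o(n)}.$$

For fixed $t>0$, let $F=-t^{-1}\log\sum_{m\in\mathcal M}e^{-tH(m)}$. For large $n$,

$$F\le\min_mH(m)\le F+\tau n/t.$$

Define $F^{(i)}$ in the same way with row $i$ omitted. Jensen's inequality gives

$$0\le F-F^{(i)}\le\sum_m\pi_mf(S_i(m)),$$

where the probability weights $\pi_m$ do not depend on row $i$. By Hoeffding's inequality, $Ee^{cf(S_i(m))}\le2$ for some $c=c(\xi,K)>0$. The differences of the Doob martingale of $F$, taken row by row, therefore have uniformly bounded conditional exponential moments. The martingale Bernstein inequality shows that $P(|F-EF|>un)$ is exponentially small in $n$ for each $u>0$. Together with (10), this gives $EF\le(\lambda+o(1))n$. Taking $t$ large completes Step 1.

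*Step* 2: *a centroid that is cheap to reach by tilting.* Take $m$ from Step 1. Add to it a fixed set of $\ell=\lceil\varepsilon k\rceil$ columns from the second part, with sum $T$. With probability tending to one, $\|T\|^2\le2\ell n$ and $\|T\|_\infty=o(k)$, the latter because $k/\log n\to\infty$. The enlarged model has centroid

$$z=\frac{\sqrt k\,S(m)+T}{k+\ell}.$$

Let $\mathcal J$ be the convex hull of the support of $\xi$. It has zero in its interior and contains every $S_i(m)/\sqrt k$. Hence all $z_i$ lie in a compact subinterval $\mathcal J'$ of the interior of $\mathcal J$ that depends only on $\xi$ and $\varepsilon$.

If $|z_i|>2\eta$ and $n$ is large, then $|S_i(m)|>\eta\sqrt k$ and $|z_i|\le2|S_i(m)|/\sqrt k$. Since $n/k\le2L/\tau$ and $\lambda'<\tau$, we obtain

$$(11)\qquad\|z\|^2\le2(1-4\gamma)L,\qquad\sum_{i:|z_i|>2\eta}z_i^2\le8L/K.$$

For $x\in\mathcal J'$, consider the exponential tilt of $\xi$ that has mean $x$. Write $t(x)$ for its parameter and $\Lambda(x)$ for its Kullback–Leibler divergence from the law of $\xi$. Then $\Lambda(x)\sim x^2/2$ as $x\to0$, and $\Lambda(x)+t(x)^2\le Cx^2$ on $\mathcal J'$, where $C=C(\xi,\varep)$. Choose $\eta$ small and $K$ large, depending only on $\xi$, $\varepsilon$ and $\gamma$. Then (11) gives

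$$\sum_i\Lambda(z_i)\le(1-3\gamma)L,\qquad\sum_it(z_i)^2=O(L).$$

*Step* 3: *absorption.* Condition on $z$, and let $\mathbb Q$ be the product of the tilted laws with means $z_i$. Under $\mathbb Q$, the log-likelihood ratio with respect to the law of a column has mean at most $(1-3\gamma)L$ and variance $O(L)$. It is thus at most $(1-2\gamma)L$ with $\mathbb Q$-probability tending to one.

Under $\mathbb Q$, the coordinates are independent and uniformly bounded, with variances bounded away from zero. Every centered linear form $W$ therefore satisfies $EW^4\le C'(EW^2)^2$. By Hölder's inequality, $\mathbb Q(W\ge0)\ge1/(4C')$.

Consequently, for large $n$, every closed half-space that contains $z$ has probability greater than $\alpha=e^{-(1-\gamma)L}$ under the law of a column. Half-spaces have VC dimension $n+1$. By the $\varepsilon$-net theorem [4], a sample of size at least

$$\max\Big\{\frac4\alpha\log_2(2n),\ \frac{8(n+1)}\alpha\log_2\frac{13}\alpha\Big\}$$

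meets all these half-spaces with probability at least $1-1/n$. The third part contains at least $ne^L/4$ columns, which is enough. Its convex hull then contains $z$, and the enlarged model is lost. $\square$

## APPENDIX E: PROOFS FOR SECTION 6

Let $U_r$ denote a sum of $r$ independent variables distributed as $|N(0,1)|$.

LEMMA E.1. *Let $f(x)=e^{-x^2/2}$ or $f(x)=\bar\Phi(x)$. For $j,r\ge1$,*

$$Ef\big(U_{r-1}/\sqrt{j+1}\big)\le e^{2(1+r/j)^2}\,Ef\big(U_r/\sqrt j\big).$$

PROOF. Realize $U_r$ by adding one term to $U_{r-1}$. Set $V=U_{r-1}/\sqrt{j+1}$ and $V'=U_r/\sqrt j$. Since $-(\log f)'(x)\le x+1$ for $x\ge0$,

$$f(V')\ge f(V)e^{-W},\qquad W=(V'^2-V^2)/2+V'-V.$$

The variable $W$ increases with $U_{r-1}$, while $f(V)$ decreases. Weighting by $f(V)/Ef(V)$ therefore does not increase the mean of $W$. Jensen's inequality gives $Ef(V')\ge e^{-EW}Ef(V)$. Finally, $EU_{r-1}\le r$ and $EU_{r-1}^2\le r^2$, so

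$$EW\le\tfrac12(1+r/j)^2+(1+r/j)\le2(1+r/j)^2.\qquad\square$$

PROOF OF THEOREM 6.1. A model of size $j\le n$ corresponds to a face $F$ with $j$ vertices of $\mathcal P$, which is the regular simplex for $\star=+$ and the cross-polytope for $\star=\pm$. The kernel of $X$ is uniformly distributed. By the angle-sum formula [1, 5], which is a case of the conic Crofton formula [2], the model is lost with probability

$$\pi_j=2\sum_{r\ge0}\ \sum_{G\supseteq F:\ \dim G=n+1+2r}\beta(F,G)\,\gamma(G,\mathcal P).$$

Here $G$ ranges over the faces of $\mathcal P$, including $\mathcal P$ itself, and $\beta$ and $\gamma$ are internal and external angles. The external angle depends only on $\dim G$. The number of faces $G\supseteq F$ of a given dimension does not increase with $j$.

Suppose that $G$ is a simplex with $\ell$ vertices. Then $\beta(F,G)$ is the probability that $\ell-j$ given coordinates of a standard Gaussian vector in $\{u\in\mathbb R^\ell:\sum u_i=0\}$ are nonnegative. These coordinates have precision matrix $I_{\ell-j}+\mathbf 1\mathbf 1'/j$, so

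$$\beta(F,G)=\sqrt{\ell/j}\;2^{-(\ell-j)}E\exp\big[-U_{\ell-j}^2/(2j)\big].$$

The only other case is that $G$ is the cross-polytope itself, where $\beta(F,G)=E\bar\Phi(U_{p-j}/\sqrt j)$.

Applying Lemma E.1 term by term gives $\pi_{j+1}\le2e^{2p^2/j^2}\pi_j$. From size $j$ to size $j+1$, the number of models grows by a factor of at most $2p/j$. Hence

$$\Delta^\star_{k+2i}\le K^{2i}\Delta^\star_k.$$

If $k^\star<k+i$, some model of size $k+i$ is lost, and so are all its extensions. There are then at least

$$\binom{p-k-i}{i}\ge\Big(\frac{p-n}i\Big)^i$$

lost models of size $k+2i$. Markov's inequality now gives (7).

For the last statement, write $\rho=\rho_S^\star(\delta)$. Since $k^\star\le n/2$, relation (6) forces $\rho\le1/2$. Let $K_0$ be the value of $K$ at $p/k=3/(\delta\rho)$. Choose $0<c\le\min\{1/20,\rho/2\}$ such that $3cK_0^2\delta/(1-\delta)\le1/2$. Apply (7) with $k=\lfloor(\rho-c)n\rfloor$ and $i=\lceil3cn\rceil$. For large $n$, we have $k+2i\le n$ and $k+i\ge(\rho+c)n$, and the bound tends to zero by (6). $\square$
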